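\documentclass[10pt,fleqn]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\gk}{\mathcal{G}}
\newcommand{\vk}{\mathcal{V}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kok}{k^{O(k)}}
\newcommand{\kokm}{k^{-O(k)}}

\title{Simple Algorithms and Short Proofs for Sampling\\ Small Connected Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the task of drawing a uniformly random connected induced $k$-vertex subgraph, or graphlet, of an $n$-vertex graph. Bressan (STOC 2021) proved three main results about it: nearly tight mixing time bounds for the graphlet walk, a uniform sampler with linear preprocessing, and an $\epsilon$-uniform sampler with sublinear preprocessing. We give short proofs of all three. The mixing time upper bound follows from one averaging step, with no auxiliary Markov chains. Both sampling theorems follow from a single elementary algorithm, which is exactly uniform and takes $O(nk)$ preprocessing time and $\kok$ expected time per sample. This also answers a question of Bressan: exact sampling does not require time linear in the number of edges.
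\end{abstract}

\section{Introduction}
Let $G$ be a simple graph with $n$ vertices and $m$ edges. A set of $k$ vertices that induces a connected subgraph is called a $k$-\emph{graphlet}. Graphlet frequencies are a standard summary of the local structure of a network, and they are usually estimated by sampling. A sampler is \emph{uniform} if all $k$-graphlets are equally likely, and $\epsilon$-\emph{uniform} if its output is within total variation distance $\epsilon$ of uniform.

The reference results are due to Bressan~\cite{Bressan}. He determined, up to $\kok\log^2 n$ factors, how much slower the random walk on graphlets can be than the random walk on $G$. The proof passes through a line graph, a subdivision, and several reweighted, collapsed and induced chains. He also gave a uniform sampler based on a \emph{degree-dominating order}, which is found by repeatedly deleting a vertex of maximum degree. Finally, he obtained an $\epsilon$-uniform sampler with sublinear preprocessing. It approximates the order, the sizes of certain cuts and the acceptance probabilities, and it is analysed by a coupling with the exact sampler.

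We show that the same theorems hold without these constructions, and that dropping the order gives a faster algorithm.

\section{Results}
We prove two theorems. The first is Theorem~1 of~\cite{Bressan}, and the second contains both Theorem~3 and Theorem~5 of~\cite{Bressan} (we use the numbering of the arXiv version). The two proofs are independent, and neither uses any lemma of~\cite{Bressan} as a black box.

\subsection{Mixing time bounds for the k-graphlet walk}
Let $\vk_k$ be the set of $k$-graphlets of $G$. Put $\gk_1=G$. For $k\ge2$, let $\gk_k$ be the graph on $\vk_k$ in which $g$ and $g'$ are adjacent when $g\cap g'\in\vk_{k-1}$. Write $t(\cdot)$ for the mixing time of the lazy random walk on a graph. Let $\Delta$ and $\delta$ be the maximum and minimum degree of $G$, and let $\rho(G)=\Delta/\delta$.

\begin{theorem}\label{thm:mix}
Let $k\ge2$. Every connected graph $G$ on $n>k$ vertices satisfies
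\begin{align}
t(\gk_k)\le t(G)\cdot\kok\rho(G)^{k-1}\log n .
\end{align}
Conversely, given any function $\rho(n)\in\Omega(1)\cap O(n)$, there are $n$-vertex graphs $G$, with $n$ arbitrarily large and $\rho(G)=\Theta(\rho(n))$, for which
\begin{align}
t(\gk_k)\ge t(G)\cdot\kokm\rho(G)^{k-1}/\log n .
\end{align}
\end{theorem}
\noindent The excluded cases are trivial: $t(G)=\infty$ if $G$ is disconnected, and $|\vk_k|\le1$ if $n\le k$.

As in~\cite{Bressan}, the upper bound is an induction on $k$. The simplification is in the inductive step. We turn a function on $\vk_k$ into a function on $\vk_{k-1}$ by averaging over supersets, and compare the two functions in two short computations.

\subsection{Uniform and epsilon-uniform graphlet sampling}
\begin{theorem}\label{thm:sample}
There is a two-phase algorithm that, for every $G$ and every $k\ge2$, behaves as follows:
\begin{enumerate}
\item the preprocessing is deterministic, uses time $O(nk)$ and space $O(n)$, and decides whether $\vk_k$ is empty;
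\item if $\vk_k\neq\emptyset$, each call to the sampling phase outputs an independent, exactly uniform element of $\vk_k$ in expected time $\kok$.
\end{enumerate}
\end{theorem}

The algorithm describes each graphlet by a short \emph{code}: the vertex $v$ of the graphlet with the largest degree $d_v$ in $G$, followed by directions for reaching its other vertices. We draw a uniform code and keep it only if it is the designated code of a graphlet. There are $(k-1)!\,d_v^{k-1}$ codes starting at $v$, and the stars centred at $v$ account for them up to a factor $\kok$. Hence a code is kept with probability at least $\kokm$.

The order in~\cite{Bressan} serves to make rejection sampling efficient from \emph{every} starting vertex that is used. Our sampler lacks that property, since a vertex whose neighbours all have larger degree never succeeds. But the running time depends only on the overall success probability, and for this it does not matter from which vertex a star is generated.

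Table~\ref{tab} compares the bounds. For fixed $k$, Theorem~\ref{thm:sample} matches the $\Omega(n/k)$ lower bound of~\cite[Theorem~6]{Bressan}. It also shows that $\Omega(n+m)$ operations are not necessary for uniform sampling, which was left open in the conclusions of~\cite{Bressan}.

\begin{table}[h]
\centering\small
\caption{Two-phase samplers. All three use space $O(n)$.}\label{tab}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llll}\toprule
& preprocessing time & expected time per sample & output\\\midrule
\cite[Thm.~3]{Bressan} & $O(nk^2\log k+m)$ & $\kok\log\Delta$ & uniform\\
\cite[Thm.~5]{Bressan} & $O\big(\epsilon^{-\frac{2}{k-1}}k^6n\log n\big)$ & $\kok\epsilon^{-8-\frac{4}{k-1}}\log\frac1\epsilon$ & $\epsilon$-uniform w.h.p.\\
Theorem~\ref{thm:sample} & $O(nk)$ & $\kok$ & uniform\\\bottomrule
\end{tabular}
\end{table}

The counting result~\cite[Theorem~4]{Bressan} follows too, in a stronger form. Let $N=|\vk_k|$, and let $N_H$ be the number of graphlets that induce a copy of $H$.
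\begin{corollary}\label{cor:count}
Given $\epsilon,\eta\in(0,1)$, in time $O(nk)+\kok\epsilon^{-2}\log\frac2\eta$ one can, with probability at least $1-\eta$, estimate all the $N_H$ within additive error $\epsilon N$.
\end{corollary}

\section{Related work}
Graphlet walks go back to~\cite{Guise}, and their mixing time was first compared with that of $G$ in~\cite{Agostini}. The recursion in Lemma~\ref{lem:step}, with an unspecified polynomial in $k$, is from~\cite{Bressan}. So is the idea of proving the lower bound with two cliques joined by a thick path. Our proof of the recursion uses the averaging operator between consecutive levels that is familiar from down-up walks on simplicial complexes~\cite{KO,AL}.

The closest sampler to ours is that of~\cite{Bressan}. From it we take the weighting of a root by a $(k-1)$-th power of a degree, the use of a root whose degree dominates the others, and the star count in Lemma~\ref{lem:stars}. There, domination refers to the subgraph induced by a suffix of the order. The later streaming samplers~\cite{Bourreau,Streaming} also compute an approximate degree-dominating order. We know of no earlier exact sampler, for general $k$ and $G$, whose total time is $O(n)$ when $k$ is fixed.

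The other ingredients also have precedents. Lifting~\cite{Lifting} grows a graphlet from a root chosen according to its degree, and for $k=3$ it is observed there that weights $d_v(d_v-1)$ give balanced probabilities. Drawing a neighbour index from a range that may exceed the degree, and accepting only a canonical description of a subgraph, are common devices in sublinear algorithms; see~\cite{ELRR} and~\cite{FGP} respectively. Finally, our analysis was suggested by Sidorenko's inequality~\cite{Sidorenko}, by which a $k$-vertex tree has at most $\sum_v d_v^{k-1}$ homomorphisms into $G$. We do not use the inequality itself.

\section{Preliminaries and notation}
We write $[a]=\{1,\ldots,a\}$ and $G=(V,E)$ with $V=[n]$. The model is that of~\cite{Bressan}, which follows~\cite{KKR}. In constant time an algorithm can read a degree $d_v$, test whether two vertices are adjacent, or ask for the $j$-th neighbour of $v$ (and learn that there is none if $j>d_v$).

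Integers of $O(k\log n)$ bits take unit space, and arithmetic on them takes unit time, as does drawing a uniform integer from a range of that size. This convention is implicit in~\cite{Bressan}, where $n$ weights of the form $d^{k-1}$ are stored in space $O(n)$. We use the alias method~\cite{Vose}: given at most $n$ positive integer weights, one can build in time and space $O(n)$ a table from which an index is drawn in time $O(1)$, with probability exactly proportional to its weight.

\section{Mixing time bounds for the k-graphlet walk}

\subsection{Preliminaries}
The lazy walk on a graph $H$ stays put with probability $\frac12$ and otherwise moves to a uniform neighbour. Its mixing time $t(H)$ is the first time at which, from every start, it is within total variation distance $\frac14$ of its stationary distribution $\pi$. Its relaxation time $\tau(H)\ge1$ is the inverse of its spectral gap. For $f:V(H)\to\mathbb{R}$ define
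\begin{align*}
\en_H(f)=\sum_{\{x,y\}\in E(H)}(f(x)-f(y))^2,\qquad
W_H(f)=\min_{c\in\mathbb{R}}\sum_{x\in V(H)}\deg_H(x)\,(f(x)-c)^2 .
\end{align*}
Let $H$ be connected, with at least two vertices. We need two textbook facts. The first is the variational formula for the spectral gap~\cite[Lemma~13.12]{LPW}, which in this notation reads
\begin{align}\label{eq:var}
\tau(H)=\max_{f\text{ nonconstant}}\frac{2W_H(f)}{\en_H(f)} .
\end{align}
The second is $(\tau(H)-1)\ln2\le t(H)\le\lceil\tau(H)\ln(4/\min_x\pi(x))\rceil$, see~\cite[Theorems~12.3 and~12.4]{LPW}. Since $t(H)\ge1$ and $\pi(x)\ge|V(H)|^{-2}$, it gives
\begin{align}\label{eq:ttau}
\tau(H)=O(t(H)),\qquad t(H)=O\big(\tau(H)\log|V(H)|\big).
\end{align}
We abbreviate $\en_{\gk_k}$ and $W_{\gk_k}$ to $\en_k$ and $W_k$. We also recall that, for reals $x_1,\ldots,x_a$ with mean $\bar x$ and any real $c$,
\begin{align}\label{eq:id}
\sum_{i<j}(x_i-x_j)^2=a\sum_i(x_i-\bar x)^2=a\sum_i(x_i-c)^2-a^2(\bar x-c)^2 .
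\end{align}

\subsection{Proof of the upper bound of Theorem~\ref{thm:mix}}
Let $G$ be connected. For $u\in\vk_{k-1}$, let $a_u$ be the number of $k$-graphlets containing $u$. This is the number of vertices outside $u$ with a neighbour in $u$.

\begin{lemma}\label{lem:ext}
If $2\le k\le n$ and $u\in\vk_{k-1}$, then $\delta/k\le a_u\le k\Delta$ and $a_u\le\deg_{\gk_{k-1}}(u)$.
\end{lemma}
\begin{proof}
Clearly $a_u\le k\Delta$, and $a_u\ge1$ because $G$ is connected. A vertex of $u$ has at most $k-2+a_u\le ka_u$ neighbours, so $\delta\le ka_u$.

The last claim is an equality for $k=2$. For $k\ge3$, let $x\notin u$ be adjacent to $y\in u$, and take a leaf $z\ne y$ of a spanning tree of $G[u]$. Both $u\setminus\{z\}$ and $(u\setminus\{z\})\cup\{x\}$ are connected, so the latter is a neighbour of $u$ in $\gk_{k-1}$. Distinct vertices $x$ give distinct neighbours.
\end{proof}

\begin{lemma}\label{lem:step}
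If $2\le k<n$, then $\gk_k$ is connected and $\tau(\gk_k)\le2k^3\rho(G)\,\tau(\gk_{k-1})$.
\end{lemma}
\begin{proof}
By induction, $\gk_{k-1}$ is connected. Below, $g$ ranges over $\vk_k$ and $u$ over $\vk_{k-1}$. Given $f:\vk_k\to\mathbb{R}$, let
\begin{align*}
F(u)=\frac1{a_u}\sum_{g\supset u}f(g),\qquad s_u=\sum_{g\supset u}(f(g)-F(u))^2 .
\end{align*}
The graphlets containing $u$ form a clique of size $a_u$ in $\gk_k$, and every edge of $\gk_k$ lies in exactly one of these cliques. Hence $\deg_{\gk_k}(g)\le\sum_{u\subset g}a_u$, and $\en_k(f)=\sum_u a_us_u$ by~\eqref{eq:id}.

Let $c$ attain the minimum in $W_{k-1}(F)$. By~\eqref{eq:id} and Lemma~\ref{lem:ext},
\begin{align}\label{eq:W}
W_k(f)&\le\sum_u a_u\sum_{g\supset u}(f(g)-c)^2
=\sum_u a_us_u+\sum_u a_u^2(F(u)-c)^2\nonumber\\
&\le\en_k(f)+k\Delta\,W_{k-1}(F).
\end{align}
Next, the union of two adjacent vertices of $\gk_{k-1}$ is a $k$-graphlet. For each $g$, apply~\eqref{eq:id} to the at most $k$ values $F(u)$ with $u\subset g$, taking $f(g)$ as the constant. Summing over $g$ and using $a_u\ge\delta/k$ gives
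\begin{align}\label{eq:E}
\en_{k-1}(F)\le\sum_g k\sum_{u\subset g}(F(u)-f(g))^2=k\sum_u s_u\le\frac{k^2}{\delta}\,\en_k(f).
\end{align}
By~\eqref{eq:var} we have $2W_{k-1}(F)\le\tau(\gk_{k-1})\,\en_{k-1}(F)$. Together with~\eqref{eq:W} and~\eqref{eq:E}, this yields
\begin{align*}
2W_k(f)\le\big(2+k^3\rho(G)\,\tau(\gk_{k-1})\big)\,\en_k(f)\le2k^3\rho(G)\,\tau(\gk_{k-1})\,\en_k(f).
\end{align*}
Lemma~\ref{lem:ext} for $k+1$ shows that $\gk_k$ has no isolated vertex, so $\en_k(f)=0$ forces $f$ to be constant. Thus $\gk_k$ is connected, and~\eqref{eq:var} gives the bound.
\end{proof}

Iterating Lemma~\ref{lem:step} gives $\tau(\gk_k)\le(2k^3\rho(G))^{k-1}\tau(G)$. Since $|\vk_k|\le n^k$, the upper bound of Theorem~\ref{thm:mix} follows from~\eqref{eq:ttau}.

\subsection{Proof of the lower bound of Theorem~\ref{thm:mix}}
For even $n\ge12k$, let
\begin{align*}
d=\Big\lceil\frac{n}{\rho(n)+12k}\Big\rceil,\qquad D=\frac n2-kd,\qquad R=\frac nd .
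\end{align*}
Then $kd\le n/6$, so $D\ge n/3\ge2kd$. Split the $n$ vertices into layers $L_0,\ldots,L_{2k+1}$, where the first and last have size $D$ and the others have size $d$. Join two vertices when they lie in the same layer or in consecutive layers. The resulting graph $G$ has $\delta=3d-1$ and $n/3\le\Delta\le n$, so $R/9\le\rho(G)\le R$. As $\rho(n)\in\Omega(1)\cap O(n)$, for each $k$ we get $\rho(G)=\Theta(\rho(n))$.

\paragraph{The walk on $\gk_k$ is slow.}
Let $f(g)=1$ if $g\subseteq L_0\cup\dots\cup L_k$, and $f(g)=0$ otherwise. Suppose $g$ and $g'$ are adjacent, with $f(g)=1$ and $f(g')=0$. The vertex of $g'\setminus g$ lies in $L_{k+1}$. The connected set $g\cup g'$ has only $k+1$ vertices, so it misses $L_0$. This leaves at most $(kd)^k$ choices for $g$, and then at most $kd$ choices for $g'$. Therefore $\en_k(f)\le(kd)^{k+1}$.

Each of the cliques $L_0$ and $L_{2k+1}$ contains $\binom Dk\ge(D/k)^k$ graphlets, all of degree at least $D-k\ge D/k$ in $\gk_k$. The function $f$ is $1$ on the first family and $0$ on the second. As $c^2+(1-c)^2\ge\frac12$ for all $c$, we have $2W_k(f)\ge(D/k)^{k+1}$. By~\eqref{eq:var},
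\begin{align}\label{eq:slow}
\tau(\gk_k)\ge\Big(\frac{D}{k^2d}\Big)^{k+1}\ge\Big(\frac{R}{3k^2}\Big)^{k+1}.
\end{align}

\paragraph{The walk on $G$ is fast.}
Take any $f:V\to\mathbb{R}$. Let $Y_i$ be the value of $f$ at a uniform vertex of $L_i$, chosen independently for each $i$, and let $c=\E Y_0$. For $j\ge1$, independence and the Cauchy--Schwarz inequality give
\begin{align*}
\E(Y_j-c)^2+\E(Y_0-c)^2&=\E(Y_j-Y_0)^2\\
&\le(2k+1)\sum_{i=0}^{2k}\E(Y_{i+1}-Y_i)^2\le\frac{2k+1}{d^2}\,\en_G(f).
\end{align*}
The last step holds because consecutive layers are completely joined, by at least $d^2$ edges. So the right-hand side bounds the average of $(f-c)^2$ on every layer, and hence on $V$. Degrees are at most $n$, so $W_G(f)\le(2k+1)R^2\,\en_G(f)$, that is, $\tau(G)\le(4k+2)R^2$.

By~\eqref{eq:ttau} we now have $t(G)=O(kR^2\log n)$, while~\eqref{eq:ttau} and~\eqref{eq:slow} give $t(\gk_k)\ge\kokm R^{k+1}$. Since $R\ge\rho(G)$, this completes the proof of Theorem~\ref{thm:mix}.

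\section{Uniform graphlet sampling}
This section proves Theorem~\ref{thm:sample}. Let $V^*$ be the set of vertices that belong to some $k$-graphlet, and let $Z=\sum_{v\in V^*}d_v^{k-1}$.

\subsection{The preprocessing phase}
A vertex is outside $V^*$ exactly when its connected component has fewer than $k$ vertices. Call a vertex \emph{light} if its degree is less than $k$. A graph search finds the components of the subgraph induced by the light vertices in time $O(nk)$ and space $O(n)$. Discard each such component that has fewer than $k$ vertices and no edge of $G$ leaving it. The remaining vertices of $G$ form $V^*$.

If $V^*=\emptyset$, we report that there are no graphlets. Otherwise we compute the weights $d_v^{k-1}$ for $v\in V^*$ and build their alias table. The total time is $O(nk)$ and the space is $O(n)$.

\subsection{The sampling phase}
We first fix one way of exploring each graphlet.

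\begin{definition}
The \emph{canonical traversal} of $g\in\vk_k$ consists of an ordering $v_1,\ldots,v_k$ of $g$ and indices $p_1,\ldots,p_{k-1}$. The vertex $v_1$ is the vertex of $g$ of largest degree in $G$, with ties broken by label. For $i=1,\ldots,k-1$, the pair $(p_i,v_{i+1})$ is the lexicographically first one such that $p_i\in[i]$, $v_{i+1}\in g\setminus\{v_1,\ldots,v_i\}$, and $v_{i+1}$ is adjacent to $v_{p_i}$.
\end{definition}
\noindent Such a pair always exists because $g$ is connected. Given $g$, the traversal is computed in time $O(k^3)$ by degree and adjacency queries. The sampling phase repeats the following trial until it returns a graphlet.

\begin{algorithm}[H]
\caption{\textsc{Trial}$(G,k)$}
\begin{algorithmic}[1]
\State draw $v_1\in V^*$ with probability $d_{v_1}^{k-1}/Z$
\State for each $i\in[k-1]$, draw $p_i\in[i]$ and $j_i\in[d_{v_1}]$ uniformly and independently
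\For{$i=1,\ldots,k-1$}
\State let $v_{i+1}$ be the $j_i$-th neighbour of $v_{p_i}$
\State \textbf{fail} if $v_{i+1}$ does not exist or is one of $v_1,\ldots,v_i$
\EndFor
\State let $g=\{v_1,\ldots,v_k\}$
\State \textbf{return} $g$ if $(v_1,\ldots,v_k;\,p_1,\ldots,p_{k-1})$ is its canonical traversal, and \textbf{fail} otherwise
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:uniform}
A trial returns only $k$-graphlets, and it returns each one with probability exactly $\frac{1}{(k-1)!\,Z}$.
\end{lemma}
\begin{proof}
A returned set has $k$ distinct vertices, and each one after the first is adjacent to an earlier one, so it is a graphlet. Call the random tuple $(v_1;\,p_1,j_1,\ldots,p_{k-1},j_{k-1})$ the \emph{code} of the trial. Every possible code has probability
\begin{align*}
\frac{d_{v_1}^{k-1}}{Z}\prod_{i=1}^{k-1}\frac1{i\,d_{v_1}}=\frac1{(k-1)!\,Z}.
\end{align*}
Fix $g\in\vk_k$ and its canonical traversal. The trial returns $g$ if and only if it draws the $v_1$ and the $p_i$ of that traversal, and each $j_i$ is the position of $v_{i+1}$ in the adjacency list of $v_{p_i}$. These conditions determine one tuple. That tuple is a possible code, because $v_1\in V^*$ and $j_i\le d_{v_{p_i}}\le d_{v_1}$ by the choice of $v_1$.
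\end{proof}

\begin{lemma}\label{lem:stars}
$Z\le k^kN$, where $N=|\vk_k|$.
\end{lemma}
\begin{proof}
Every $v\in V^*$ lies in at least $(d_v/k)^{k-1}$ graphlets. If $d_v<k$, this holds because $v$ lies in at least one. Otherwise $v$ forms a graphlet with any $k-1$ of its neighbours, and $\binom{d_v}{k-1}\ge(d_v/k)^{k-1}$. Summing over $v\in V^*$ counts each graphlet $k$ times, so $kN\ge Z/k^{k-1}$.
\end{proof}

By Lemma~\ref{lem:uniform}, the first successful trial returns an exactly uniform graphlet. Different calls are independent, as the preprocessing is deterministic. By Lemma~\ref{lem:stars}, a trial succeeds with probability
\begin{align}\label{eq:success}
\frac{N}{(k-1)!\,Z}\ge\frac1{(k-1)!\,k^k}\ge k^{-2k}.
\end{align}
A trial takes time $O(k^3)$, so the expected time per sample is $O(k^{2k+3})$. This proves Theorem~\ref{thm:sample}.

\section{Conclusions}
The mixing time of the graphlet walk can be bounded by averaging a test function down one level at a time. Graphlets can be sampled exactly after a preprocessing that needs only the degrees and the small components of $G$. For fixed $k$ this takes time $O(n)$, which is also necessary for approximate sampling, so in this model exactness has no asymptotic cost. We have not tried to optimize the dependence on $k$.

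\appendix
\section{Proof of Corollary~\ref{cor:count}}
Run the preprocessing. If $N=0$ all counts are zero, so assume $N>0$. Let $M=(k-1)!\,Z$, and run $T=\lceil k^{4k}\epsilon^{-2}(k^2+\ln\frac2\eta)\rceil$ trials. Identify the isomorphism type of each returned graphlet by its lexicographically least adjacency matrix, found in time $\kok$, and keep the tallies in a trie. Let $q_H$ be the fraction of all trials that return a graphlet of type $H$. Our estimate of $N_H$ is $Mq_H$, which is implicitly $0$ for the types never seen.

By Lemma~\ref{lem:uniform}, $\E q_H=N_H/M$. By Hoeffding's inequality, $|q_H-N_H/M|>\epsilon k^{-2k}$ with probability at most $2\exp(-2T\epsilon^2k^{-4k})\le\eta e^{-k^2}$. There are at most $2^{k^2}$ types, and $M\le k^{2k}N$ by~\eqref{eq:success}. Hence, with probability at least $1-\eta$, every $H$ satisfies $|Mq_H-N_H|\le\epsilon N$.

\end{document}
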